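\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,mathtools,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\bZ}{\overline{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

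\title{1-stable fluctuations of the front of branching Brownian motion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Maillard and Pain (arXiv:2103.10412) showed, by a multiscale argument, that general functionals of the front of branching Brownian motion have 1-stable fluctuations of order $t^{-1/2}$. We give a short proof of their theorem, in its conditional and multi-dimensional form. After an odd reflection at level $\frac12\log t$, a functional of the front is the terminal value of a martingale. A single $L^p$ estimate shows that the increments of this martingale can be replaced by deterministic multiples of those of the shifted derivative martingale. The limit law then follows from the tail of the limit of the derivative martingale. The proof needs no regularity of the test function, and only a moment of some order $q>1$ for the offspring distribution.
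\end{abstract}

\tableofcontents

\section{Introduction}

The front of a branching Brownian motion at time $t$ is made of the particles lying at a distance of order $\sqrt t$ from the lowest one. Linear statistics of these particles obey a law of large numbers with a random limit, and Maillard and Pain \cite{MP2} proved that the fluctuations around this limit are 1-stable. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Definitions and results}

\paragraph{Definitions.}
We consider a branching Brownian motion (BBM) started from one particle at $0$. Particles perform independent Brownian motions with variance $1$ and drift $1$. At rate $1/(2\E[L-1])$, each of them is replaced by a number of children distributed as an integer-valued random variable $L\ge0$, which satisfies
\begin{equation}\label{eq:L}
\E[L]>1\qquad\text{and}\qquad \E[L^q]<\infty\quad\text{for some }q>1.
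\end{equation}
We write $(\sF_t)_{t\ge0}$ for the natural filtration and $\cN(t)$ for the population at time $t$. For $u\in\cN(t)$, the path followed by $u$ and its ancestors is $(X_u(s))_{s\le t}$. The critical additive martingale and the derivative martingale are
\[
W_t\coloneqq\sum_{u\in\cN(t)}\e^{-X_u(t)},\qquad Z_t\coloneqq\sum_{u\in\cN(t)}X_u(t)\e^{-X_u(t)},
\]
and the functionals of the front are
\[
Z_t(F)\coloneqq\sum_{u\in\cN(t)}X_u(t)\e^{-X_u(t)}F\Big(\frac{X_u(t)}{\sqrt t}\Big).
\]

\paragraph{Background.}
We rely on two known facts, both valid as soon as $\E[L\log_+^3L]<\infty$. The first one \cite{LS,Neveu,YR} is that, almost surely,
\begin{equation}\label{eq:as}
W_t\xrightarrow[t\to\infty]{}0\qquad\text{and}\qquad Z_t\xrightarrow[t\to\infty]{}Z_\infty\in[0,\infty).
\end{equation}
The second one concerns the tail of $Z_\infty$. As $x\to\infty$, one has $\P(Z_\infty>x)\sim1/x$, and $\E[Z_\infty\1_{Z_\infty\le x}]-\log x$ tends to a constant $c_Z$, see \cite{BBS} and \cite[Chap.~2, Prop.~4.1]{Mthesis}. In terms of the characteristic function, this gives, as $\theta\to0$,
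\begin{equation}\label{eq:tail}
\E[\e^{i\theta Z_\infty}]=\e^{-\psi(\theta)+o(\theta)},\qquad\text{where}\quad
\psi(\theta)\coloneqq\frac\pi2|\theta|+i\theta(\log|\theta|-\mu_Z).
\end{equation}
Here $\psi(0)\coloneqq0$ and $\mu_Z\coloneqq c_Z+1-\gamma_{\mathrm E}$, with $\gamma_{\mathrm E}$ Euler's constant. See \cite[Eq.~(1.12)]{MP1}, and \cite{BIM} for the corrected value of $\mu_Z$.

Madaule \cite{Madaule} and Maillard and Zeitouni \cite{MZ} proved that $Z_t(F)\to\rho(F)Z_\infty$ in probability for bounded continuous $F$, where
\[
\rho(F)\coloneqq\sqrt{\frac2\pi}\int_0^\infty F(x)\,x^2\e^{-x^2/2}\diff x.
\]
The same convergence for $F(x)=1/x$ is the Seneta--Heyde scaling of A\"id\'ekon and Shi \cite{AS}, see also \cite{BM}. Fluctuations were first obtained for $F=1$ in \cite{MP1}, and this case was extended to branching random walks in \cite{BIM,HRS}. We do not assume any of these limit theorems.

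\paragraph{1-stable integrals.}
Let $\nu(\diff r)\coloneqq(2\pi)^{-1/2}r^{-3/2}\diff r$ on $(0,\infty)$, and let $\cG$ be the space of Borel functions $g$ such that $|g|(1+|\log|g||)$ is $\nu$-integrable. The stable noise $M_{Z_\infty}$ of \cite{MP2} is characterized by two properties (see \cite[Chap.~3]{ST} for the general theory). The integral $\int g\diff M_{Z_\infty}$ is linear in $g\in\cG$, and
\begin{equation}\label{eq:M}
\E\Big[\exp\Big(i\int g\diff M_{Z_\infty}\Big)\Bigm|Z_\infty\Big]=\e^{-Z_\infty\Psi(g)},\qquad\text{where}\quad\Psi(g)\coloneqq\int_0^\infty\psi(g(r))\,\nu(\diff r).
\end{equation}

\paragraph{Main result.}
We call a Borel function $F\colon\R\to\R$ \emph{admissible} if, for some $\alpha<2$ and $C,\kappa\ge0$,
\begin{equation}\label{eq:adm}
|F(x)|\le Cx^{-\alpha}\e^{\kappa x}\qquad\text{for all }x>0.
\end{equation}
For such a function and $r,a>0$, we set
\begin{align*}
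\sR F(r)&\coloneqq\rho\big(F(\sqrt{1-r}\,\cdot)\big)\1_{r<1}-\rho(F),\\
Y_t(F,a)&\coloneqq\sqrt t\,\big(Z_{at}(F)-\rho(F)Z_\infty\big)+\frac{\log t}{2}\,Z_\infty\int_0^\infty\sR F(r/a)\,\nu(\diff r).
\end{align*}

\begin{thm}\label{thm:main}
If $F$ is admissible and $a>0$, then $\sR F(\cdot/a)\in\cG$. As $t\to\infty$ and then $\ep\to0$, the finite-dimensional distributions of $(Y_t(F,a))_{F,a}$ given $\sF_{\ep t}$ converge weakly in probability to those of $(\int\sR F(r/a)M_{Z_\infty}(\diff r))_{F,a}$ given $Z_\infty$.

More precisely, let $F_1,\dots,F_d$ be admissible and $a_1,\dots,a_d>0$, and set $Y_t\coloneqq\sum_jY_t(F_j,a_j)$ and $G\coloneqq\sum_j\sR F_j(\cdot/a_j)$. Then
\begin{equation}\label{eq:main}
\Delta(\ep)\coloneqq\limsup_{t\to\infty}\E\Big|\E\big[\e^{iY_t}\bigm|\sF_{\ep t}\big]-\e^{-Z_\infty\Psi(G)}\Big|\xrightarrow[\ep\to0]{}0.
\end{equation}
Moreover, $\Delta(\ep)=0$ whenever $G$ vanishes on $(0,\ep)$.
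\end{thm}

Since $Y_t(F,a)$ and $\sR F$ are linear in $F$, the variable $Y_t$ is an arbitrary linear combination of marginals. Thus \eqref{eq:main} is the pointwise convergence in probability of the conditional characteristic functions, which is equivalent to weak convergence in probability \cite[Prop.~A.1]{MP1}.

\begin{rem}
Theorem~\ref{thm:main} contains \cite[Theorem~1.2]{MP2}. There it is assumed that $\E[L^2]<\infty$ and that $F$ is twice differentiable on $(0,\infty)$, with $|F''(x)|\le Cx^{-\alpha-2}\e^{Cx}$ for some $\alpha\in[0,2)$. Integrating twice from $x=1$ shows that such a function satisfies \eqref{eq:adm} with any exponent in $(\alpha\vee1,2)$. The last assertion of the theorem also gives \cite[Theorem~7.1]{MP2}, see Remark~\ref{rem:second}.
\end{rem}

\subsection{Motivations and comments}

The theorem of Maillard and Pain includes the Cauchy fluctuations of $\sqrt tW_t$, and Chen and Pain \cite{CP} recently built on it to study the additive martingale limits near criticality. We know of no proof other than the original one. That proof kills particles along a stopping line, controls the survivors by two moments, and estimates the progeny of the killed particles. This scheme is run four times, with rates of convergence obtained along the way fed into later steps. Further arguments handle the singularity of $F$ and remove a shift.

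\paragraph{Proof ideas.}
Our proof compares $Z_{at}(F)$ with the derivative martingale one increment at a time. Let $\gamma=\frac12\log t$. With high probability, no particle is below $\gamma$ at time $at$, so we may redefine the function $xF(x/\sqrt{at})$ below $\gamma$. We make it odd around $\gamma$. Its evolution under the heat semigroup is then odd as well, hence almost linear near $\gamma$, with an explicit slope. Only the particles near $\gamma$ matter for the increments of the associated martingale. This suggests the approximation
\[
Y_t(F,a)\approx\sqrt t\int_0^\infty\sR F\Big(\frac s{at}\Big)\diff(Z_s-\gamma W_s),
\]
of which Proposition~\ref{prop:approx} is the rigorous form. The error is bounded in $L^p$ above a single concave barrier. Taking $p$ close to $1$ is what allows every singularity $\alpha<2$. The logarithmic term comes from a deterministic expansion of the slope at time $0$.

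Several ingredients come from earlier work. The level $\frac12\log t$, the martingale $Z_s-\gamma W_s$ and the computation leading to \eqref{eq:onetime} are due to Maillard and Pain \cite[Sections~1.3 and~2]{MP1}. Shifting the functional by $\gamma$ is an idea of \cite{MP2}, and the identity \eqref{eq:K'} is equivalent to the one proved in \cite[Appendix~B]{MP2}. Bounding $p$-th moments of branching martingales generation by generation and particle by particle goes back at least to Biggins \cite{Biggins}. Kolesko and Meiners \cite{KM} combined this method with a barrier.

The argument does not reach the condition $\E[L\log_+^3L]<\infty$, which is expected to be optimal \cite[Remark~1.9]{MP2}.

\subsection{Organization of the paper and notation}

Section~\ref{sec:strategy} states two propositions. They are proved in Sections~\ref{sec:approx} and~\ref{sec:step}, after the preliminary estimates of Section~\ref{sec:prelim}, and are combined in Section~\ref{sec:proof}. Appendix~\ref{app} contains the deterministic calculations.

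We denote by $B$ a standard Brownian motion and by $P_sf(y)\coloneqq\E[f(y+B_s)]$ the heat semigroup. Constants $C$ may change from line to line and never depend on $t$, and we always take $t\ge1$. We fix $\alpha$ and $\kappa$ such that \eqref{eq:adm} holds for the finitely many functions under consideration. Increasing them if necessary, we assume that $\alpha\in(1,2)$. We then fix $p$ and $\delta$ such that
\begin{equation}\label{eq:p}
1<p\le q\wedge\tfrac43,\qquad p\alpha<2,\qquad\delta\coloneqq\frac{p-1}{2p}.
\end{equation}

\section{Strategy of the proof}\label{sec:strategy}

From now on, we set
\[
\gamma\coloneqq\tfrac12\log t,\qquad\bZ_s\coloneqq Z_s-\gamma W_s.
\]
A \emph{step function} is a function $g=\sum_{j=1}^\ell\theta_j\1_{(\tau_{j-1},\tau_j]}$ with $0<\tau_0<\dots<\tau_\ell<\infty$ and $\theta_j\in\R$. We associate with it the variable
\[
J_t(g)\coloneqq\sqrt t\sum_{j=1}^\ell\theta_j\big(\bZ_{\tau_jt}-\bZ_{\tau_{j-1}t}\big),
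\]
which is linear in $g$. Distances between functions on $(0,\infty)$ are measured by the norm
\[
\|g\|\coloneqq\Big(\int_0^\infty|g(r)|^pw(r)\diff r\Big)^{1/p},\qquad\text{where}\quad w(r)\coloneqq r^{-3/2}+r^{-2}.
\]

\paragraph{First step.}
We show that $Y_t(F,a)$ is close to $J_t(g)$ whenever $g$ is close to $\sR F(\cdot/a)$.

\begin{prop}\label{prop:approx}
For every $A\ge1$, there is a constant $C_A$ such that, for any $F$ satisfying \eqref{eq:adm}, any $a,\zeta>0$ and any step function $g$,
\[
\limsup_{t\to\infty}\P\big(|Y_t(F,a)-J_t(g)|>\zeta\big)\le(1+2A)\e^{-A}+C_A\,\zeta^{-p}\,\|\sR F(\cdot/a)-g\|^p,
\]
and the norm on the right-hand side is finite.
\end{prop}

\paragraph{Second step.}
We compute the limit law of $J_t(g)$.

\begin{prop}\label{prop:step}
If $g$ is a step function vanishing on $(0,\ep]$, then $\E[\e^{iJ_t(g)}\mid\sF_{\ep t}]\to\e^{-Z_\infty\Psi(g)}$ in $L^1$ as $t\to\infty$.
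\end{prop}

The theorem then follows by approximating $G$ with step functions.

\section{Preliminary results}\label{sec:prelim}

\subsection{Standard tools}

The many-to-one formula (see e.g.\ \cite[Prop.~4.1]{MP1}) states that, for any measurable path functional $\Theta\ge0$,
\begin{equation}\label{eq:mto}
\E\Big[\sum_{u\in\cN(s)}\e^{-X_u(s)}\Theta(X_u(r),r\le s)\Big]=\E[\Theta(B_r,r\le s)].
\end{equation}
Since $\E[L^p]<\infty$, the population size $\#\cN(s)$ has a finite $p$-th moment \cite[Section~III.6]{AN}. This moment is bounded for $s\le2$, because $\e^{-s/2}\#\cN(s)$ is a martingale. Finally, the inequality of von Bahr and Esseen \cite{vBE} states that, for martingale differences $\xi_1,\dots,\xi_N$ and $1\le p\le2$,
\begin{equation}\label{eq:vbe}
\E|\xi_1+\dots+\xi_N|^p\le2\sum_{n=1}^N\E|\xi_n|^p.
\end{equation}

\subsection{Particles above a concave barrier}

We use the concave function
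\[
b(s)\coloneqq\log\Big(1+\frac{s\wedge t}{\sqrt t}\Big),\qquad s\ge0,
\]
which starts from $0$ and equals $\gamma+O(1)$ at times of order $t$. For $A\ge1$, let $\cN_A(s)$ be the set of $u\in\cN(s)$ such that $X_u(r)>b(r)-A$ for all $r\le s$. Let $E_A$ be the event that $\cN_A(s)=\cN(s)$ for all $s\ge0$.

\begin{lem}\label{lem:barrier}
Let $A\ge1$ and $\lambda,a>0$.
\begin{enumerate}
\item We have $\P(E_A^c)\le(1+2A)\e^{-A}$.
\item There is $C=C(A,\lambda)$ such that, for all $s\ge0$,
\[
\E\Big[\sum_{u\in\cN_A(s)}\e^{-X_u(s)}\e^{-\lambda(X_u(s)-b(s))}\Big]\le C(1+s)^{-3/2}.
\]
\item As $t\to\infty$, $\min_{u\in\cN(at)}X_u(at)-\gamma\to\infty$ in probability, where $\min\emptyset=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\sigma_u$ and $\sigma$ be the first times at which $X_u$ and $B$ meet the curve $b-A$. The process
\[
V_s\coloneqq\sum_{u\in\cN(s)}\e^{X_u(\sigma_u)-X_u(s)}\1_{\sigma_u\le s}
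\]
is a nonnegative right-continuous submartingale. Indeed, the progeny of each term already present keeps its conditional mean by \eqref{eq:mto}, and new terms are nonnegative. On $E_A^c$ we have $\sup_sV_s\ge1$. By Doob's inequality and \eqref{eq:mto},
\[
\P(E_A^c)\le\sup_s\E[V_s]\le\E[\e^{B_\sigma}]=\e^{-A}\big(1+\E[\sigma\wedge t]/\sqrt t\big).
\]
Since $b\ge0$, we have $\P(\sigma>s)\le\P(\min_{[0,s]}B>-A)\le A/\sqrt s$, and so $\E[\sigma\wedge t]\le2A\sqrt t$.

(ii) By \eqref{eq:mto}, the left-hand side equals $\E[\e^{-\lambda(B_s-b(s))}\1_{\sigma>s}]$. This is at most $\e^{\lambda A}$, which settles the case $s\le1$. On $\{\sigma>s\}$, by concavity, $B$ stays above the chord of $b-A$ over $[0,s]$. Given $B_s=b(s)-A+y$ with $y>0$, the Brownian bridge does so with probability $1-\e^{-2Ay/s}\le2Ay/s$. The density of $B_s$ is at most $s^{-1/2}$, so the expectation is at most $2As^{-3/2}\int_0^\infty y\e^{-\lambda(y-A)}\diff y$.

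(iii) By (ii) with $\lambda=1$ and since $b\ge0$, we have $\E[\1_{E_A}\sum_{u\in\cN(at)}\e^{-2(X_u(at)-\gamma)}]\le Ct(at)^{-3/2}$, which tends to $0$. We conclude with (i), letting $A\to\infty$.
\end{proof}

\subsection{A moment bound for martingale increments}

For a Borel function $f$, set $|f|_\delta\coloneqq\sup_y|f(y)|\e^{-\delta|y|}$ and
\[
S_s(f)\coloneqq\sum_{u\in\cN(s)}\e^{-X_u(s)}f(X_u(s)-\gamma).
\]
A \emph{grid} is an infinite sequence $0=s_0<s_1<\cdots$ with $1\le s_n-s_{n-1}\le2$ for all $n\ge1$. Given a grid, we write $r_n\coloneqq s_n/t$ and, when $|f|_\delta<\infty$,
\begin{equation}\label{eq:D}
D_n(f)\coloneqq S_{s_n}(f)-\E[S_{s_n}(f)\mid\sF_{s_{n-1}}]=S_{s_n}(f)-S_{s_{n-1}}(P_{s_n-s_{n-1}}f).
\end{equation}
The second equality follows from the branching property and \eqref{eq:mto}.

\begin{lem}\label{lem:moment}
For every $A\ge1$, there is a constant $C_A$ such that, for any grid, any $N\ge1$ and any Borel functions $f_1,\dots,f_N$ with $|f_n|_\delta<\infty$,
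\[
\E\Big[\1_{E_A}\Big|\sqrt t\sum_{n=1}^ND_n(f_n)\Big|^p\Big]\le\frac{C_A}{t}\sum_{n=1}^N|f_n|_\delta^p\,w(r_n).
\]
\end{lem}

\begin{proof}
For $u\in\cN(s_{n-1})$, let $\xi_{n,u}$ be the contribution of the descendants of $u$ to $\sqrt tS_{s_n}(f_n)$, minus its conditional mean given $\sF_{s_{n-1}}$. Given $\sF_{s_{n-1}}$, these variables are independent and centered. On $E_A$, we have $\sqrt tD_n(f_n)=\sum_{u\in\cN_A(s_{n-1})}\xi_{n,u}$, and the latter sums are martingale differences in $n$. We apply \eqref{eq:vbe} to the sum over $n$, then conditionally to each sum over $u$. The left-hand side in the lemma is therefore at most
\begin{equation}\label{eq:twice}
4\sum_{n=1}^N\E\Big[\sum_{u\in\cN_A(s_{n-1})}\E\big[|\xi_{n,u}|^p\bigm|\sF_{s_{n-1}}\big]\Big].
\end{equation}

Fix $n$ and $u\in\cN_A(s_{n-1})$, and write $s=s_{n-1}$, $h=s_n-s$ and $x=X_u(s)$. Before centering, the contribution of $u$ is at most $|f_n|_\delta\,\e^{-(x-\gamma)+\delta|x-\gamma|}H$ in absolute value, where $H$ is independent of $\sF_s$ and distributed as $\sum_{u'\in\cN(h)}\e^{2|X_{u'}(h)|}$. The motions are independent of the genealogy, so Jensen's inequality gives $\E[H^p]\le\E[(\#\cN(h))^p]\,\E[\e^{2p|B_h+h|}]\le C$. Set $\lambda\coloneqq p\delta=(p-1)/2$ and $\chi(z)\coloneqq\lambda|z|-2\lambda z$. Then
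\[
\E\big[|\xi_{n,u}|^p\bigm|\sF_s\big]\le C|f_n|_\delta^p\,\e^{-p(x-\gamma)+\lambda|x-\gamma|}=C|f_n|_\delta^p\,\sqrt t\,\e^{-x}\,\e^{\chi(x-\gamma)}.
\]
The function $\chi$ is subadditive, $x-b(s)>-A$ and $3\lambda\le\frac12$. Hence
\[
\chi(x-\gamma)\le\chi(x-b(s))+\chi(b(s)-\gamma)\le-\lambda(x-b(s))+2\lambda A+\tfrac12(\gamma-b(s))_+.
\]
Moreover, since $1+s\ge s_n/2$, we have $\e^{b(s)-\gamma}\ge1\wedge\frac{1+s}t\ge1\wedge\frac{r_n}2$. By Lemma~\ref{lem:barrier}(ii), the $n$-th term of \eqref{eq:twice} is thus at most
\[
C_A|f_n|_\delta^p\,(1+r_n^{-1/2})\,\sqrt t\,s_n^{-3/2}=\frac{C_A}t|f_n|_\delta^p\,w(r_n).\qedhere
\]
\end{proof}

\section{Reduction to the derivative martingale: proof of Proposition~\ref{prop:approx}}\label{sec:approx}

\subsection{The reflected test function}

Fix $F$ satisfying \eqref{eq:adm} and $a>0$, and set $T\coloneqq at$. Let $f$ be the odd function on $\R$ such that
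\[
f(y)=(y+\gamma)\,F\Big(\frac{y+\gamma}{\sqrt T}\Big)\qquad\text{for }y>0.
\]
By Lemma~\ref{lem:barrier}(iii),
\begin{equation}\label{eq:reflect}
\P\big(Z_T(F)=S_T(f)\big)\xrightarrow[t\to\infty]{}1.
\end{equation}
For $v\in(0,1]$, we define the slope $m_t(v)\coloneqq(P_{vT}f)'(0)$ and $m(v)\coloneqq\rho(F(\sqrt v\,\cdot))$. Note that $\sR F(r)=m(1-r)\1_{r<1}-m(1)$. The next lemma is deterministic and is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:heat}
There is a constant $C$ such that the following holds for $t$ large enough, $v\in(0,1]$ and $y\in\R$.
\begin{enumerate}
\item $|f|_\delta\le CT^{\alpha/2}$.
\item $|P_{vT}f(y)-m_t(v)y|\le Cv^{-\alpha/2}(vT)^{-1}|y|^3\e^{\kappa|y|/\sqrt T}$.
\item $|m_t(v)-m_t(1)|\le C(1-v)v^{-\alpha/2}$, and $m_t\to m$ locally uniformly on $(0,1]$.
\item $\sqrt t\,(m_t(1)-\rho(F))+\gamma\int_0^\infty\sR F(r/a)\,\nu(\diff r)\to0$ as $t\to\infty$.
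\end{enumerate}
\end{lem}

By (iii), the function $\sR F$ is continuous on $(0,1)$ and satisfies
\begin{equation}\label{eq:RF}
|\sR F(r)|\le Cr(1-r)^{-\alpha/2}\quad\text{for }r<1,\qquad\sR F(r)=-\rho(F)\quad\text{for }r\ge1.
\end{equation}
Since $p>1$ and $p\alpha<2$, it follows that $\|\sR F(\cdot/a)\|<\infty$.

\subsection{Comparison of the increments}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
For $t$ large enough, we can choose a grid containing $T$ and the points $\tau_jt$, where the $\tau_j$ are the breakpoints of $g$. By \eqref{eq:D}, we have $D_n(\mathrm{id})=\bZ_{s_n}-\bZ_{s_{n-1}}$. Telescoping, and using \eqref{eq:as} and $\bZ_0=-\gamma$, we get
\begin{gather*}
S_T(f)=P_Tf(-\gamma)+\sum_{n:\,s_n\le T}D_n(P_{T-s_n}f),\\
Z_\infty=-\gamma+\sum_{n\ge1}D_n(\mathrm{id}),\qquad J_t(g)=\sqrt t\sum_{n\ge1}g(r_n)D_n(\mathrm{id}).
\end{gather*}
Therefore,
\begin{equation}\label{eq:decomp}
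\sqrt t\,\big(S_T(f)-m_t(1)Z_\infty\big)-J_t(g)=\sqrt t\,\big(P_Tf(-\gamma)+m_t(1)\gamma\big)+\sqrt t\sum_{n\ge1}D_n(f_n),
\end{equation}
where the series converges almost surely and
\[
f_n(y)\coloneqq P_{T-s_n}f(y)\,\1_{s_n\le T}-\big(m_t(1)+g(r_n)\big)y.
\]
By \eqref{eq:reflect} and Lemma~\ref{lem:heat}(iv), the left-hand side of \eqref{eq:decomp} differs from $Y_t(F,a)-J_t(g)$ by a term tending to $0$ in probability. By Lemma~\ref{lem:heat}(ii), the first term on the right-hand side is $O(\gamma^3/\sqrt t)$. To the series we apply Lemma~\ref{lem:barrier}(i), Markov's inequality and Lemma~\ref{lem:moment}, which extends to $N=\infty$ by Fatou's lemma. It then only remains to show that
\begin{equation}\label{eq:goal}
\limsup_{t\to\infty}\frac1t\sum_{n\ge1}|f_n|_\delta^p\,w(r_n)\le\delta^{-p}\,\|\sR F(\cdot/a)-g\|^p.
\end{equation}

For $r>0$, let $n=n(r)$ be such that $r_{n-1}<r\le r_n$. These intervals have length between $1/t$ and $2/t$. Hence $r_{n(r)}\to r$, and the quantity under the $\limsup$ in \eqref{eq:goal} is at most $\int_0^\infty|f_{n(r)}|_\delta^p\,w(r_{n(r)})\diff r$. We use that $|\mathrm{id}|_\delta\le1/\delta$ and, when $r_n<a$, we apply Lemma~\ref{lem:heat}(ii) with $v_n\coloneqq1-r_n/a$. For $t$ large enough, this gives
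\begin{equation}\label{eq:cases}
|f_n|_\delta\le
\begin{cases}
\delta^{-1}|m_t(v_n)-m_t(1)-g(r_n)|+Cv_n^{-\alpha/2}(T-s_n)^{-1}&\text{if }r_n<a,\\
CT^{\alpha/2}&\text{if }r_n=a,\\
\delta^{-1}|m_t(1)+g(r_n)|&\text{if }r_n>a,
\end{cases}
\end{equation}
where the middle case comes from Lemma~\ref{lem:heat}(i). By Lemma~\ref{lem:heat}(iii), we deduce that, for every $r\notin\{a,\tau_0,\dots,\tau_\ell\}$,
\[
\limsup_{t\to\infty}|f_{n(r)}|_\delta\le\delta^{-1}|\sR F(r/a)-g(r)|.
\]
So \eqref{eq:goal} follows from the reverse Fatou lemma, once the integrand is dominated. In the domination, constants may depend on $F$, $a$ and $g$.

For $r>a$, the integrand is at most $Cr^{-3/2}$. For $r<a$, we claim that $|f_n|_\delta\le Cr_n(a-r)^{-\alpha/2}$. If $r_n=a$, this holds because $a-r\le2/t$. If $r_n<a$, then $s_n\ge1$ and $T-s_n\ge1$, so that $(T-s_n)^{-1}\le2s_n/T=2r_n/a$ and $a-r\le3(a-r_n)$. The claim then follows from \eqref{eq:cases}, Lemma~\ref{lem:heat}(iii) and $|g(r_n)|\le Cr_n$. Since $r\le r_n\le a$ and $p<2$, the integrand is at most $Cr^{p-2}(a-r)^{-p\alpha/2}$ on $(0,a)$. This is integrable by \eqref{eq:p}.
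\end{proof}

\section{The limit for step functions: proof of Proposition~\ref{prop:step}}\label{sec:step}

Proposition~\ref{prop:approx} with $g=0$ shows that $Y_t(F,1)$ is bounded in probability as $t\to\infty$. In particular, $Z_t(F)\to\rho(F)Z_\infty$ in probability. Taking $F(x)=1/x$, we recover the Seneta--Heyde scaling: for every $r>0$,
\begin{equation}\label{eq:SH}
\sqrt t\,W_{rt}\xrightarrow[t\to\infty]{}\sqrt{\frac2{\pi r}}\,Z_\infty=\nu((r,\infty))\,Z_\infty\qquad\text{in probability}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
All the conditional expectations below are bounded by $1$, so convergence in probability and in $L^1$ are equivalent for them. Fix $\theta\in\R$ and $r>0$, and set $y_u\coloneqq\sqrt t\,\e^{-X_u(rt)}$ for $u\in\cN(rt)$. By the branching property and \eqref{eq:as},
\[
\sqrt t\,(Z_\infty-\bZ_{rt})=\sum_{u\in\cN(rt)}y_u\big(Z_\infty^{(u)}+\log y_u\big),
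\]
where, given $\sF_{rt}$, the $Z_\infty^{(u)}$ are independent copies of $Z_\infty$. Since $\psi(\theta y)=y\psi(\theta)+i\theta y\log y$ for $y>0$, the expansion \eqref{eq:tail} gives
\[
\E\big[\e^{i\theta y(Z_\infty+\log y)}\big]=\e^{-y(\psi(\theta)+o(1))}\qquad\text{as }y\downarrow0.
\]
Now $\max_uy_u\to0$ in probability by Lemma~\ref{lem:barrier}(iii), and $\sum_uy_u=\sqrt tW_{rt}$. Taking the product over $u$ and using \eqref{eq:SH}, we obtain
\begin{equation}\label{eq:onetime}
\E\big[\e^{i\theta\sqrt t(Z_\infty-\bZ_{rt})}\bigm|\sF_{rt}\big]\xrightarrow[t\to\infty]{}\e^{-Z_\infty\psi(\theta)\nu((r,\infty))}.
\end{equation}

To pass to several times, we use the following observation. Let $0<r<r'$ and let $U_t,V_t$ be complex random variables of modulus at most $1$. Assume that $U_t$ is $\sF_{r't}$-measurable and that $\E[V_t\mid\sF_{r't}]\to V$ in $L^1$. Then
\begin{equation}\label{eq:pull}
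\E[U_tV_t\mid\sF_{rt}]-V\,\E[U_t\mid\sF_{rt}]\xrightarrow[t\to\infty]{}0\qquad\text{in }L^1.
\end{equation}
Indeed, in the first term we can replace $V_t$ by $\E[V_t\mid\sF_{r't}]$. By martingale convergence, both this variable and $V$ are within $o(1)$ in $L^1$ of the $\sF_{rt}$-measurable variable $\E[V\mid\sF_{rt}]$.

We first apply \eqref{eq:pull} with $U_t=\e^{i\theta\sqrt t(\bZ_{r't}-\bZ_{rt})}$ and $V_t=\e^{i\theta\sqrt t(Z_\infty-\bZ_{r't})}$. Using \eqref{eq:onetime} at $r$ and at $r'$, and dividing by $V\ne0$, we get
\[
\E\big[\e^{i\theta\sqrt t(\bZ_{r't}-\bZ_{rt})}\bigm|\sF_{rt}\big]\xrightarrow[t\to\infty]{}\e^{-Z_\infty\psi(\theta)\nu((r,r'])}.
\]
Now write $g=\sum_{j=1}^\ell\theta_j\1_{(\tau_{j-1},\tau_j]}$ with $\tau_0=\ep$, allowing $\theta_1=0$. The last display is the case $\ell=1$. The general case follows by induction on $\ell$, applying \eqref{eq:pull} with $r=\tau_0$, $r'=\tau_1$, $U_t=\e^{iJ_t(g\1_{(\tau_0,\tau_1]})}$ and $V_t=\e^{iJ_t(g\1_{(\tau_1,\infty)})}$.
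\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G_j\coloneqq\sR F_j(\cdot/a_j)$. By \eqref{eq:RF}, each $G_j$, and hence $G$, has finite norm $\|\cdot\|$ and belongs to $L^{3/4}(\nu)\cap L^p(\nu)$. Since
\begin{equation}\label{eq:psi}
|\psi(x)|\le C|x|(1+|\log|x||)\le C(|x|^{3/4}+|x|^p),
\end{equation}
these functions belong to $\cG$.

The function $G$ is continuous outside $\{a_1,\dots,a_d\}$. We define step functions $g_N$ as follows. On each interval $(\frac kN,\frac{k+1}N]$ with $1\le k\le N^2$ whose closure contains no $a_j$, let $g_N$ be a value of smallest modulus of $G$ on that closure. Elsewhere, let $g_N=0$. Then $|g_N|\le|G|$ and $g_N\to G$ almost everywhere. By dominated convergence and \eqref{eq:psi},
\[
\|g_N-G\|\xrightarrow[N\to\infty]{}0\qquad\text{and}\qquad\Psi(g_N)\xrightarrow[N\to\infty]{}\Psi(G).
\]
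We can write $g_N=\sum_jg_{N,j}$ with step functions such that $\|g_{N,j}-G_j\|\to0$. To do so, apply the same construction to $G_j$ for $j\ge2$, and let $g_{N,1}$ be the remainder. We apply Proposition~\ref{prop:approx} to each $j$, and let $N\to\infty$ and then $A\to\infty$. This shows that
\[
e_N\coloneqq\limsup_{t\to\infty}\E\big|\e^{iY_t}-\e^{iJ_t(g_N)}\big|+\E\big|\e^{-Z_\infty\Psi(g_N)}-\e^{-Z_\infty\Psi(G)}\big|\xrightarrow[N\to\infty]{}0,
\]
where we used $Z_\infty\ge0$ and $\operatorname{Re}\Psi\ge0$ for the second term.

By Proposition~\ref{prop:step}, we have $\Delta(\ep)\le e_N$ as soon as $g_N$ vanishes on $(0,\ep]$. This is the case for $\ep\le1/N$, which proves \eqref{eq:main}. If $G$ vanishes on $(0,\ep)$, it is the case for every $N$, and so $\Delta(\ep)=0$.
\end{proof}

\begin{rem}\label{rem:second}
Let $R$ be a 3-dimensional Bessel process. For $F$ admissible and $h\in(0,1)$, set $F^h(x)\coloneqq\E[F(R_{1-h})\mid R_0=x\sqrt h]$ for $x>0$, as in \cite{MP2}. We have $F^h(x)=P_{1-h}f_0(x\sqrt h)/(x\sqrt h)$ with $f_0(y)=yF(|y|)$. The proof of \eqref{eq:deriv} below applies to $f_0$ with $T=1$ and $j=0$, so $F^h$ is admissible. By scaling and the Markov property, $\rho(F^h(\sqrt{1-r}\,\cdot))=\rho(F(\sqrt{1-hr}\,\cdot))$ for $r\in[0,1)$. Hence, for $a>1$, the variable $Y_t(F,a)-Y_t(F^{1/a},1)$ corresponds to
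\[
G(r)=\rho\big(F(\sqrt{1-r/a}\,\cdot)\big)\1_{1\le r<a},
\]
which vanishes on $(0,1)$. The last assertion of Theorem~\ref{thm:main} then gives the joint limit of these variables conditionally on $\sF_t$. This is \cite[Theorem~7.1]{MP2}, where the case $a=\infty$ corresponds to $-\rho(F)Y_t(1,1)$.
\end{rem}

\appendix

\section{Some calculations regarding the heat semigroup}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:heat}]
Set $\eta\coloneqq\gamma/\sqrt T$. We take $t$ so large that $\gamma\ge1$, $\eta\le1$ and $\kappa/\sqrt T\le\delta/2$. Since $\alpha>1$, the bound \eqref{eq:adm} gives
\[
|f(y)|\le CT^{\alpha/2}\,(1\wedge|y|^{1-\alpha})\,\e^{\kappa|y|/\sqrt T},
\]
which proves (i).

Let $\varphi$ be the standard Gaussian density, $0<s\le T$ and $j\le3$. We have $(P_sf)^{(j)}(y)=(-\sqrt s)^{-j}\int f(y+\sqrt sz)\varphi^{(j)}(z)\diff z$. Moreover, $\int|z+x|^{1-\alpha}\e^{\kappa|z|}|\varphi^{(j)}(z)|\diff z$ is bounded in $x\in\R$, because $-1<1-\alpha<0$. Therefore,
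\begin{equation}\label{eq:deriv}
|(P_sf)^{(j)}(y)|\le C\,(T/s)^{\alpha/2}\,s^{(1-j)/2}\,\e^{\kappa|y|/\sqrt T}.
\end{equation}
As $P_sf$ is odd, it vanishes at $0$ together with its second derivative. So (ii) follows from Taylor's formula and \eqref{eq:deriv} with $j=3$.

By the heat equation, $m_t'(v)=\frac T2(P_{vT}f)'''(0)$, and thus $|m_t'(v)|\le Cv^{-1-\alpha/2}$. Integrating over $[v,1]$ gives the bound in (iii). Next, let $k_s(z)\coloneqq\sqrt{2/\pi}\,z\,s^{-3/2}\e^{-z^2/2s}$. Since $f$ is odd, $(P_sf)'(0)=\int_0^\infty f(y)k_s(y)\diff y$. A change of variables in this integral and in the definition of $m$ yields
\[
m_t(v)=\int_\eta^\infty zF(z)\,k_v(z-\eta)\diff z,\qquad m(v)=\int_0^\infty zF(z)\,k_v(z)\diff z.
\]
Hence $m_t\to m$ pointwise, by dominated convergence. The bound on $m_t'$ makes this convergence locally uniform. This proves (iii), and with it \eqref{eq:RF}.

For (iv), consider the smooth function $K(x)\coloneqq\int_0^\infty zF(z)k_1(z+x)\diff z$ on $\R$. Since $|k_1(z-\eta)|\le\eta$ for $z\in[0,\eta]$, we have
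\[
m_t(1)=K(-\eta)+O(\eta^{3-\alpha})=\rho(F)-\eta K'(0)+O(\eta^{3-\alpha}).
\]
Here $\sqrt t\,\eta^{3-\alpha}\to0$ because $\alpha<2$. Also, $\sqrt t\,\eta=\gamma/\sqrt a$ and $\int\sR F(r/a)\,\nu(\diff r)=a^{-1/2}\int\sR F\diff\nu$. So it is enough to check that
\begin{equation}\label{eq:K'}
K'(0)=\int_0^\infty\sR F(r)\,\nu(\diff r).
\end{equation}
For $x>0$, the first passage time of $B$ at $x$ has law $\frac12k_r(x)\diff r=x\e^{-x^2/2r}\nu(\diff r)$. By the strong Markov property, $k_1(z+x)=\int_0^1k_{1-r}(z)\,x\e^{-x^2/2r}\nu(\diff r)$ for $z>0$. We integrate this against $zF(z)$ and subtract $K(0)=m(1)$, using that the passage time law has mass $1$:
\[
\frac{K(x)-K(0)}x=\int_0^\infty\big(m(1-r)\1_{r<1}-m(1)\big)\e^{-x^2/2r}\,\nu(\diff r).
\]
By \eqref{eq:RF}, the function $\sR F$ is $\nu$-integrable, and letting $x\downarrow0$ proves \eqref{eq:K'}.
\end{proof}

\end{document}
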